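\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\WW}{\mathbf W}\newcommand{\BB}{\mathfrak B}
\newcommand{\DM}{\operatorname{DM}}\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\ol}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Finite-Dimensional Motives of Landau--Ginzburg Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

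\begin{abstract}
We give a criterion for the motive of a Landau--Ginzburg model to be
finite-dimensional in the sense of Kimura and O'Sullivan. It suffices to lift
the potential to noncommuting variables so that the leading parts of its cyclic
derivatives define a finite-dimensional algebra. The criterion applies to chain
potentials in any number of variables and of arbitrarily high degree. Over
finite fields it gives the vanishing of higher Chow groups predicted by
Beilinson and Parshin for the corresponding odd-dimensional Artin--Schreier
hypersurfaces. The proof embeds each exterior power of the motive in a matrix
model, which is then shown to vanish by rank-one translations.
\end{abstract}
\maketitle

\section{Introduction}
The states of a Landau--Ginzburg model $W\colon\C^n\to\C$ can be described
algebraically, by the Jacobian ring
\[
\operatorname{Jac}(W)=\C[x_1,\dots,x_n]/(\partial_1W,\dots,\partial_nW),
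\]
or topologically, by the cohomology of $\C^n$ relative to a general fibre of
$W$. Chiodo and Nagel \cite{CN} use the second description to identify the
state spaces of hybrid models with the cohomology of Calabi--Yau complete
intersections. Their tools are Thom isomorphisms and Tate twists, so it is
natural to regard the state space as the realisation of a motive $M(W)$.

For tame $W$ the state space has dimension $\mu=\dim\operatorname{Jac}(W)$. The
finite-dimensionality conjecture of Kimura and O'Sullivan \cite{Ki,AK},
transposed to this setting, predicts that this holds for the motive itself:
\begin{equation}\label{eq:conj}
\textstyle\bigwedge^{\mu+1}M(W)=0.
\end{equation}
This is a statement about algebraic cycles modulo rational equivalence. In one
variable it follows from the Abel--Jacobi map, and it passes to
Thom--Sebastiani sums. The classical examples of finite-dimensional motives are
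all built from curves in this way. Here we prove \eqref{eq:conj} for a class of
potentials whose variables interact.\\

\noindent\emph{The noncommutative Jacobian ring.}
Let $\WW$ be a lift of $W$ to the free algebra on $X_1,\dots,X_n$, and give the
$X_i$ positive weights. Write $\ol\rho_i$ for the leading part of the cyclic
derivative of $\WW$ with respect to $X_i$, and set
\[
J(\WW)=k\langle X_1,\dots,X_n\rangle/(\ol\rho_1,\dots,\ol\rho_n).
\]
Here $k$ is any perfect field, and $W$ need not be homogeneous for the chosen
weights. We refer to Definition \ref{defn:J} for the details.

\bigskip
\noindent\textbf{Theorem (finite-dimensionality).}
\emph{If $J(\WW)$ has finite dimension $\nu$, then
$\bigwedge^{\nu+1}M(W)=0$. In particular \eqref{eq:conj} holds, with
$\mu=\prod_i(d_i-1)$, for every chain potential}
\begin{equation}\label{eq:chain}
W=\sum_{i=1}^nV_i(x_i)+\sum_{i=1}^{n-1}c_i\,x_ix_{i+1},\qquad c_i\in k^\times,
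\end{equation}
\emph{where the $V_i$ are arbitrary polynomials whose degrees $d_i\ge3$ are
invertible in $k$.}

\medskip
We refer to Corollaries \ref{cor:chow} and \ref{cor:AS} for the consequences
for Chow groups.

\begin{rmk}
We do not prove \eqref{eq:conj} in general. The hypothesis is restrictive: it
excludes critical points of corank at least four (Remark \ref{rmk:GS}). In
particular it does not cover the potentials of the Calabi--Yau hypersurfaces of
\cite{CN}, such as the quintic.
\end{rmk}

The theorem follows from two properties of the noncommutative Hilbert scheme
$H_m$, which parametrises $n$-tuples of $m\times m$ matrices with a cyclic
vector. We describe them in the rest of the introduction.\\

\noindent\emph{Exterior powers and matrix models.}
For $n=1$ the space $H_m$ is the symmetric power of the line. For $n>1$ the
symmetric powers of $\A^n$ are singular, but $H_m$ is still smooth and contains
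the same information, up to a Tate twist (see Prop.~\ref{prop:summand}).

\medskip
\noindent\textbf{Proposition (matrix model).}
\emph{For every potential $W$ and every lift $\WW$, the motive
$\bigwedge^mM(W)$ is, up to twist and shift, a direct summand of the motive of
the Landau--Ginzburg model $(H_m,\tr\WW)$.}

\medskip
In cohomology this kind of statement is familiar from Donaldson--Thomas theory.
The correspondence we use is the Hall product of Kontsevich and Soibelman
\cite{KS}, and the summand is the first term in the decomposition of Davison and
Meinhardt \cite{DMe}. We give a direct proof for cycles.\\

\noindent\emph{An algebraic stationary phase.}
A tame potential without critical points has no cohomology, but this argument
does not apply to motives. Instead we construct explicit actions of the additive
group which translate $\tr\WW$. They exist on strata refining Reineke's cells
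\cite{Re}, wherever the relations $\ol\rho_i$ fail on the associated graded
module. If $m>\nu$ they fail everywhere. Chains of matrices are also the
multi-matrix integrals that were reduced to eigenvalues by Chadha, Mahoux and
Mehta \cite{CMM}, although we do not use their formula.\\

\noindent\emph{Structure of the paper.}
We fix the setup in \S2, treat the commutative side in \S3 and the matrix side
in \S4, and prove the theorem and its corollaries in \S5.

\section{Setup}
Let $k$ be a perfect field. For a quasi-projective $k$-scheme $S$ we write
$\DM(S)$ for the category of motives over $S$ with rational coefficients, with
its six operations \cite{CD}. Structure morphisms to $\operatorname{Spec}k$ are
denoted by $a$.

An object of $\DM(\A^1)$ is \emph{constant} if it is isomorphic to some $a^*N$.
The functor $a^*$ is fully faithful, so constant objects are stable under cones
and direct summands. They form an ideal for additive convolution. The quotient
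of $\DM(\A^1)$ by this ideal is the tensor category of exponential motives
(compare \cite{KS,FJ}). For a function $g\colon Y\to\A^1$ we put
\[
E(Y,g)=g_!\Q_Y\in\DM(\A^1).
\]
We use the following properties.
\begin{enumerate}
\item[(i)] For $Z\subset Y$ closed there is a triangle
$E(Y\setminus Z,g)\to E(Y,g)\to E(Z,g)$.
\item[(ii)] If $Y'\to Y$ is a torsor under a split unipotent group of dimension
$d$, then $E(Y',g)\cong E(Y,g)(-d)[-2d]$.
\item[(iii)] If $Y=Y_0\times\A^1$ and $g$ is the second projection, then
$E(Y,g)$ is constant.
\item[(iv)] If $\pi\colon Y\to B$ and $\pi'\colon Y'\to B$ are projective, and
$Y$ and $Y'$ are smooth over $k$ and equidimensional, then
\[
\Hom_{\DM(B)}(\pi_*\Q,\pi'_*\Q(c)[2c])=\CH_{\dim Y'-c}(Y\times_BY')_\Q.
\]
Composition of morphisms is the refined composition of correspondences
\cite{CH,Jin}.
\end{enumerate}

For $W\in k[x_1,\dots,x_n]$ let $M(W)$ be the exponential motive
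$E(\A^n,W)[n]$. Write
\[
W_m\colon(\A^n)^m\to\A^1,\qquad
W_m(x^{(1)},\dots,x^{(m)})=W(x^{(1)})+\dots+W(x^{(m)}).
\]
By the K\"unneth formula $M(W)^{\otimes m}=E(\A^{nm},W_m)[nm]$. The shift
twists the geometric action of $\mathfrak S_m$ by $\sgn^n$. Therefore
\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^mM(W)=E(\A^{nm},W_m)^\varepsilon[nm],\qquad
\varepsilon=\sgn^{n-1},
\end{equation}
where the superscript denotes the isotypic part.

Let $A=k\langle X_1,\dots,X_n\rangle$ and fix positive integer weights
$w_1,\dots,w_n$. The weight of a word $b$ is denoted by $|b|$. A \emph{lift} of
$W$ is an element $\WW\in A$ with abelianisation $W$. Only its trace will
matter, so we assume that no two of its monomials differ by a cyclic rotation.
The cyclic derivative $\partial_i$ sends a word to the sum of the words $b''b'$
over its factorisations $b'X_ib''$.

\begin{defn}\label{defn:J}
Suppose that $X_i$ occurs in $\WW$, and let $e_i+w_i$ be the largest weight of a
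monomial of $\WW$ containing $X_i$. Then $\rho_i=\partial_i\WW$ has weight at
most $e_i$, and we let $\ol\rho_i$ be its component of weight $e_i$. If $X_i$
does not occur we put $\ol\rho_i=0$. We define $J(\WW)$ as the quotient of $A$
by the two-sided ideal generated by the $\ol\rho_i$.
\end{defn}

Finally, consider $n$-tuples $X$ of $m\times m$ matrices together with a vector
$v$ which generates $k^m$ as an $A$-module. The group $\GL_m$ acts freely on
such pairs. The quotient $H_m$ is a smooth variety of dimension $(n-1)m^2+m$.
Being a GIT quotient, it has a projective morphism
\[
\pi\colon H_m\to B=\operatorname{Spec}k[\operatorname{Mat}_m^n]^{\GL_m},
\]
see \cite{Re}. The function $\tr\WW$ is pulled back from $B$.

\section{Commutative side}
Diagonal matrices give a morphism $\delta\colon\A^{nm}\to B$. The coefficients
of $\det(t-\sum_is_iX_i)$ are functions on $B$. Hence $\delta$ is finite, and two
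geometric points have the same image if and only if they differ by an element of
$\mathfrak S_m$. Moreover $\tr\WW\circ\delta=W_m$. Put
\[
c=(n-1)\,m(m-1)/2.
\]

\begin{prop}\label{prop:summand}
The object $(\delta_*\Q)^\varepsilon$ is a direct summand of $\pi_*\Q(c)[2c]$ in
$\DM(B)$. Consequently $E(\A^{nm},W_m)^\varepsilon$ is a direct summand of
$E(H_m,\tr\WW)(c)[2c]$.
\end{prop}

\begin{proof}
Let $Y$ parametrise the points of $H_m$ together with a complete flag of
submodules. It is the free quotient, by the Borel subgroup, of the variety of
upper triangular tuples with a cyclic vector. So $Y$ is smooth and
\[
\dim Y=nm+c=\dim H_m-c.
\]
Forgetting the flag gives a projective morphism $r\colon Y\to H_m$. Taking
diagonal entries gives $q\colon Y\to\A^{nm}$. A triangular tuple degenerates
under conjugation to its diagonal part, so $\pi r=\delta q$. It follows that $q$
is proper.

By (iv), the cycle $(q,r)_*[Y]$ and its transpose define morphisms
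\[
\delta_*\Q\xrightarrow{\ \alpha\ }\pi_*\Q(c)[2c]
\xrightarrow{\ \beta\ }\delta_*\Q.
\]
The composite is a cycle of dimension $nm$ on $\A^{nm}\times_B\A^{nm}$. This
scheme is set-theoretically the union of the graphs of the permutations, so
\[
\beta\alpha=\sum_{\sigma\in\mathfrak S_m}n_\sigma\,\sigma
\]
for some numbers $n_\sigma$. By the lemma below, $\beta\alpha$ is $\pm m!$ times
the projector onto $(\delta_*\Q)^\varepsilon$. This proves the first claim. The
second follows by applying $(\tr\WW)_!$, because $\delta$ and $\pi$ are proper.
\end{proof}

\begin{lemma}
We have $n_\sigma=(-1)^c\,\varepsilon(\sigma)$.
\end{lemma}

\begin{proof}
We may compute over the open subset of $B$ where $X_1$ has distinct
eigenvalues, and after the \'etale base change which orders them. We can then
assume that $X_1$ is diagonal, and the remaining group is the diagonal torus
$T$. Thus $H_m$ becomes a product $U\times N$. The open set $U\subset\A^{nm}$
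records the diagonal entries of all the matrices. The smooth variety $N$ records,
modulo $T$, the vector $v$ and the off-diagonal entries $\xi^l_{ij}$ of $X_l$
for $l\ge2$. Indeed the submodules are coordinate subspaces, so the cyclicity of
$v$ does not depend on the point of $U$.

The flags stable under $X_1$ are the coordinate flags. Hence $Y$ becomes the
disjoint union of the varieties $U\times\Phi_\sigma$, where
\[
\Phi_\sigma=\{\xi^l_{\sigma(i)\sigma(j)}=0\ \text{ for }i>j,\ l\ge2\}\subset N.
\]
On $U\times\Phi_\sigma$ the map $q$ is the projection to $U$ followed by the
reordering given by $\sigma$. Each $\Phi_\sigma$ is proper of dimension $c$,
being a fibre of $q$, and $\dim N=2c$. Up to replacing $\sigma$ with its
inverse, we obtain
\[
n_\sigma=\deg(\Phi_{\mathrm{id}}\cdot\Phi_\sigma).
\]

Let $\ell_1,\dots,\ell_m\in\CH^1(N)$ be the first Chern classes of the
eigenlines of $X_1$. The coordinate $\xi^l_{ij}$ is a section of a line bundle
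of class $\ell_i-\ell_j$, and the equations of $\Phi_\sigma$ are transverse.
Therefore
\[
[\Phi_\sigma]=\prod_{i>j}(\ell_{\sigma(i)}-\ell_{\sigma(j)})^{n-1}
=\varepsilon(\sigma)\,[\Phi_{\mathrm{id}}]\quad\text{in }\CH^c(N).
\]
Restricting to the proper variety $\Phi_{\mathrm{id}}$ gives
$n_\sigma=\varepsilon(\sigma)\,n_{\mathrm{id}}$.

Let $\sigma_0$ be the order-reversing permutation. The varieties
$\Phi_{\mathrm{id}}$ and $\Phi_{\sigma_0}$ meet transversally where all the
$\xi^l_{ij}$ vanish. There $v$ is cyclic if and only if all its coordinates are
nonzero, so this locus is one point of $N$. Hence $n_{\sigma_0}=1$. We conclude
because $\varepsilon(\sigma_0)=(-1)^c$.
\end{proof}

\section{Matrix Landau--Ginzburg side}
A geometric point of $H_m$ is an $A$-module $P$ of dimension $m$ with a
generator $v$. Let $F_j\subset P$ be the span of the vectors $b(X)v$ with
$|b|\le j$. Then $X_iF_j\subset F_{j+w_i}$. So $\gr P=\bigoplus_jF_j/F_{j-1}$ is
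a graded $A$-module generated by $v$. We write $\ol X_i$ for the action of $X_i$
on it.

If all the $\ol\rho_i$ act by zero on $\gr P$, then $\gr P$ is a cyclic
$J(\WW)$-module, and $m\le\dim J(\WW)$. We show that the points where this fails
contribute nothing to the motive.

\begin{prop}\label{prop:vanish}
If $m>\dim J(\WW)$, then $E(H_m,\tr\WW)$ is constant.
\end{prop}

We first stratify $H_m$. Choose a total order on words which refines the weight.
Call a word $b$ \emph{standard} if $b(X)v$ is not in the span of the vectors
$b'(X)v$ with $b'<b$. The standard words of weight $j$ give a basis of
$F_j/F_{j-1}$. The words of length less than $m$ span $P$, so there are finitely
many possibilities for the set $\BB$ of standard words.

Fixing $\BB$ amounts to fixing the ranks of finitely many maps of vector bundles
on $H_m$. On the resulting locally closed subset, $\gr P$ is identified with the
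graded vector space $k^\BB$. Since $m>\dim J(\WW)$, at each point there are an
index $i$ and words $b_0,b_1\in\BB$ with $|b_1|=|b_0|+e_i$ such that
\begin{equation}\label{eq:kappa}
\kappa=\bigl(\text{coefficient of $b_1$ in }\ol\rho_i(\ol X)\,b_0\bigr)\ne0.
\end{equation}
Order the triples $(i,b_0,b_1)$, and subdivide according to the first triple
which satisfies \eqref{eq:kappa}. By semicontinuity of ranks, the pieces are the
successive differences of a finite filtration of $H_m$ by closed subsets.

Let $S$ be one of these pieces, with its reduced structure. Let
$\widetilde S\to S$ parametrise the isomorphisms $k^\BB\to P$ which send each
$b\in\BB$ to $b(X)v$ modulo $F_{|b|-1}$. This is a torsor under a split
unipotent group.

\begin{lemma}\label{lem:flow}
There is an action $\phi$ of the additive group on $\widetilde S$ which
preserves $\kappa$ and satisfies
\[
\tr\WW(\phi_sX)=\tr\WW(X)+s\,\kappa(X).
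\]
\end{lemma}

\begin{proof}
We transport the module structure to the fixed space $k^\BB$, filtered by
weight. The vector $v$ becomes the basis vector of the empty word. Then
$\widetilde S$ is a locally closed set of tuples $X$ of endomorphisms of
$k^\BB$, described by three conditions:
\begin{enumerate}
\item[(a)] $X_lF_j\subset F_{j+w_l}$ for all $l$ and $j$;
\item[(b)] $b(\ol X)v=b$ for $b\in\BB$, and $\BB$ is the set of standard words
of the graded module defined by $\ol X$;
\item[(c)] $(i,b_0,b_1)$ is the first triple which satisfies \eqref{eq:kappa}.
\end{enumerate}
Indeed (a) and (b) imply that the filtration by weight is the one generated by
$v$, and standard words can be read off from $\gr P$. Conditions (b) and (c)
involve only $\ol X$.

Let $\lambda$ be the linear form on $k^\BB$ giving the coefficient of $b_1$. It
vanishes on $F_{|b_1|-1}$. Put $u=b_0(X)v\in F_{|b_0|}$, and define $\phi_sX$ by
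\[
X_i\longmapsto X_i+s\,u\otimes\lambda,\qquad X_l\longmapsto X_l\quad(l\ne i).
\]
The operator $u\otimes\lambda$ preserves every $F_j$, because
$|b_0|\le|b_1|$. As $w_i>0$, the tuple $\phi_sX$ satisfies (a) and has the same
leading terms $\ol X$. So $\phi_s$ preserves $\widetilde S$ and $\kappa$.

When we compute $b_0(X)v$, the matrix $X_i$ is applied only to vectors of
$F_{|b_0|-w_i}$, on which $\lambda$ vanishes. Hence $u$ is unchanged by
$\phi_s$, and $\phi_s\phi_{s'}=\phi_{s+s'}$.

It remains to expand $\tr\WW(\phi_sX)$ in powers of $s$. The coefficient of $s$
is $\lambda(\rho_i(X)u)$. The vector $\rho_i(X)u$ lies in $F_{|b_1|}$ and its
leading term is $\ol\rho_i(\ol X)b_0$. So this coefficient is $\kappa$.

A term of higher order arises by substituting $u\otimes\lambda$ for at least two
occurrences of $X_i$ in a monomial of $\WW$. Its trace is a product of factors
$\lambda(b(X)u)$, where $b$ is the subword between two cyclically consecutive
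substituted occurrences. By Definition \ref{defn:J} the monomial has weight at
most $e_i+w_i$. Therefore $|b|\le e_i-w_i$, and
$b(X)u\in F_{|b_1|-w_i}$. All these factors vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
Let $\widetilde S_0\subset\widetilde S$ be the zero scheme of $\tr\WW$. The
function $\kappa$ is invertible and invariant. By Lemma \ref{lem:flow}, the map
\[
\widetilde S_0\times\A^1\to\widetilde S,\qquad
(X,t)\mapsto\phi_{t/\kappa(X)}X
\]
is an isomorphism, under which $\tr\WW$ becomes the coordinate $t$. So
$E(\widetilde S,\tr\WW)$ is constant by (iii), and $E(S,\tr\WW)$ is constant by
(ii). We conclude by applying (i) along the stratification.
\end{proof}

\section{The finiteness theorem}
\begin{thm}\label{thm}
Let $W\in k[x_1,\dots,x_n]$. Suppose that, for some lift $\WW$ and some positive
weights, $J(\WW)$ has finite dimension $\nu$. Then
$E(\A^{nm},W_m)^\varepsilon$ is constant for all $m>\nu$. In other words
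\[
\textstyle\bigwedge^mM(W)=0\qquad\text{for all }m>\nu.
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop:summand} and \ref{prop:vanish}, the object
$E(\A^{nm},W_m)^\varepsilon$ is a direct summand of a constant object. So it is
constant, and we apply \eqref{eq:wedge}.
\end{proof}

\begin{cor}\label{cor:chain}
Let $W$ be a chain potential \eqref{eq:chain} and let $\mu=\prod_i(d_i-1)$. Then
$\bigwedge^mM(W)=0$ for all $m>\mu$.
\end{cor}

\begin{proof}
Take $\WW=\sum V_i(X_i)+\sum c_iX_iX_{i+1}$, with the weights
\[
w_1=1,\qquad w_{i+1}=(d_i-1)w_i.
\]
The heaviest monomials containing $X_i$ are $X_i^{d_i}$ and, for $i<n$,
$X_iX_{i+1}$. Both have weight $d_iw_i$. If $\gamma_i$ is the leading
coefficient of $V_i$, we get
\[
\ol\rho_i=d_i\gamma_iX_i^{d_i-1}+c_iX_{i+1}\quad(i<n),\qquad
\ol\rho_n=d_n\gamma_nX_n^{d_n-1}.
\]
The first $n-1$ relations express each $X_i$ as a nonzero multiple of
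$X_1^{w_i}$. The last one then reads $X_1^\mu=0$. So
$J(\WW)\cong k[X_1]/(X_1^\mu)$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The bound is sharp. The Newton polyhedron at infinity of \eqref{eq:chain} is the
simplex of $\sum\gamma_ix_i^{d_i}$, and all the other monomials lie strictly
below its outer face. So $W$ is convenient and nondegenerate. Over $\C$ its
state space is concentrated in degree $n$ and has dimension $\mu$ \cite{Br}.
\end{rmk}

We now state the result in terms of cycles. The groups below vanish as predicted
by the Bloch--Beilinson conjectures, whatever the degrees $d_i$.

\begin{cor}\label{cor:chow}
Let $W$ be a chain potential, let $m>\mu$ and $t\in k$, and put
\[
Z_t=\{W(x^{(1)})+\dots+W(x^{(m)})=t\}\subset\A^{nm}.
\]
If $n$ is even, the alternating part of $\CH_*(Z_t)_\Q$ is zero. If $n$ is odd,
the invariant part is spanned by the fundamental class.
\end{cor}

\begin{proof}
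Write $E(\A^{nm},W_m)^\varepsilon=a^*N$. Applying $a_!$ gives
$N(-1)[-2]=\Q(-nm)[-2nm]^\varepsilon$, where $\mathfrak S_m$ acts trivially on
the Tate motive. So $N=0$ for $n$ even, and $N=\Q(1-nm)[2-2nm]$ for $n$ odd. By
base change $N=(a_!\Q_{Z_t})^\varepsilon$. Finally
$\CH_j(Z_t)_\Q=\Hom(a_!\Q_{Z_t}(j)[2j],\Q)$.
\end{proof}

In positive characteristic, exponential motives give motives of varieties. We
can then use Frobenius, following the argument of Soul\'e and Kahn \cite{So,Ka}.

\begin{cor}\label{cor:AS}
Let $W$ be a chain potential over a finite field $\F_q$ of characteristic $p$,
and let
\[
Z=\{y^p-y=W(x)\}\subset\A^{n+1}.
\]
Then the pull-back $\CH^j(\A^n,i)_\Q\to\CH^j(Z,i)_\Q$ is an isomorphism for all
$i$ and all $j\ne n/2$. In particular, if $n$ is odd, then $K_0(Z)_\Q=\Q$ and
$K_i(Z)_\Q=0$ for $i>0$.
\end{cor}

\begin{proof}
Extend the coefficients to $\Q(\zeta_p)$, and decompose $a_!\Q_Z$ according to
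the characters $\psi$ of the Galois group $\F_p$ of $Z\to\A^n$. The trivial
character gives the motive of $\A^n$. For $\psi\ne1$ let $L_\psi$ be the
Artin--Schreier motive on $\A^1$. The corresponding summand, shifted by $n$, is
\[
M_\psi=a_!\bigl(E(\A^n,W)\otimes L_\psi\bigr)[n].
\]
The functor $a_!(-\otimes L_\psi)$ takes convolution to tensor product,
compatibly with the symmetry, and it kills constant objects. So Corollary
\ref{cor:chain} gives $\bigwedge^{\mu+1}M_\psi=0$.

The motive $M_\psi$ is dualisable. By the Cayley--Hamilton identity in tensor
categories \cite{Ki,AK}, its Frobenius endomorphism $f$ satisfies $\chi(f)=0$,
where
\[
\chi(T)=\sum_{l=0}^\mu(-1)^l\tr\bigl(\textstyle\bigwedge^lf\bigr)\,T^{\mu-l}.
\]
The traces can be computed in $\ell$-adic cohomology. Since $W$ is convenient
and nondegenerate, the realisation of $M_\psi$ is concentrated in degree zero,
has dimension $\mu$ and is pure of weight $n$ \cite{AS,DL}. So every root of
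$\chi$ has absolute value $q^{n/2}$.

The variety $Z$ is smooth. By duality, the nontrivial isotypic parts of
$\CH^j(Z,i)$ are the groups $\Hom(M_\psi(n-j)[n-2j+i],\Q(\zeta_p))$. On these,
$f$ acts by Frobenius push-forward, that is, as multiplication by $q^{n-j}$. If
$j\ne n/2$ then $\chi(q^{n-j})\ne0$, so these groups vanish. The last assertion
follows because $K_i(Z)_\Q=\bigoplus_j\CH^j(Z,i)_\Q$.
\end{proof}

\begin{rmk}\label{rmk:GS}
Proposition \ref{prop:summand} holds for every potential, but Proposition
\ref{prop:vanish} has a definite limit. If $J(\WW)$ is finite-dimensional, then
so is $A/(\rho_1,\dots,\rho_n)$. Complete this algebra at a critical point of
$W$ whose Hessian has corank $r$. After eliminating variables we obtain a
presentation with $r$ generators and $r$ relations of order at least two. By the
Golod--Shafarevich inequality, such an algebra is infinite-dimensional when
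$r\ge4$. For these potentials one would have to show that the summand of
Proposition \ref{prop:summand} vanishes without showing that the whole matrix
model does.
\end{rmk}

\end{document}
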